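\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thrm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\Out}{\mathrm{Out}\,}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\IO}{\mathrm{IO}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ep}{\varepsilon}
\newcommand{\es}{\emptyset}

\begin{document}
\title[The smallest representations of $\Out F_n$]{The smallest representations of the outer automorphism group of a free group which do not factor through $\GL(n,\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n \geq 3$ and every field of characteristic other than $2$, we determine the lowest dimensional representations of $\Out F_n$ which do not factor through $\GL(n,\Z)$. Their dimension is $n(n+1)/2$, or $n+1$ if the characteristic divides $n-1$, and they come from the crossed homomorphisms of Morita and Kawazumi. This solves a problem stated by Turchin and Willwacher. As an application of the method, for $n \geq 7$ we classify all representations of $\Out F_n$ of dimension less than $\binom{n}{3}$ in characteristic zero.
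\end{abstract}
\maketitle

\section{Introduction}\label{S-Int}

Let $F_n$ be a free group of rank $n \geq 3$, and $\Out F_n$ its outer automorphism group. The action on the abelianization of $F_n$ gives a surjection $\Out F_n \to \GL(n,\Z)$, whose kernel we denote by $\IO_n$. The finite dimensional representations of $\GL(n,\Z)$ are well understood, and much less is known about the other representations of $\Out F_n$. In this paper, we call a representation \emph{essential} if it does not factor through $\GL(n,\Z)$. Essential representations of exponentially large dimension arise from finite coverings of graphs. (See \cite{GL} and \cite{Ki1}.)

Turchin and Willwacher \cite{TW} state the open problem of determining the essential representations of lowest dimension. The following bounds are known. By work of Potapchik and Rapinchuk \cite{PR}, an essential complex representation has dimension at least $2n-1$. In characteristic zero or greater than $n+1$, Kielak \cite{Ki1} proved the lower bound $\binom{n+1}{2}$ for $n \geq 6$, and $2n+1$ for $n=4,5$. In the other direction, Turchin and Willwacher used higher Hochschild homology to construct an essential representation of dimension $n(n^2+5)/6$. To our knowledge, this is the smallest example in the literature. Thus the lower bound is quadratic in $n$, while the upper bound is cubic.

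For the mapping class group of a surface of genus $g$, similar questions have been studied by means of twisted cohomology. Kasahara \cite{Kas} classified the representations of dimension $2g+1$ in terms of crossed homomorphisms, and Kaufmann, Salter, Zhang and Zhong \cite{KSZZ} extended the classification up to dimension $3g-3$. See also Brevidelli \cite{Bre} for results on kernels in a quadratic range.

Our starting point is a computation of Satoh \cite{Sat}. Let $L$ be a field of characteristic other than $2$, and set $H := H_1(F_n,L)$ and $V := \Hom(H,\Lambda^2 H)$. By comparing coefficients in Nielsen's relations, Satoh showed for $n \geq 5$ that $H^1(\Aut F_n,V)$ is generated by two crossed homomorphisms due to Morita \cite{Mor} and Kawazumi \cite{Kaw}, and that $H^1(\Out F_n,V)=L$. We read the combination which descends to $\Out F_n$ as an extension
\[ 0 \to \Lambda^2 H \to E \to H \to 0 \]
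of $\Out F_n$-modules. It exists for all $n \geq 3$. If $n-1=0$ in $L$, Morita's crossed homomorphism itself descends, and gives an extension
\[ 0 \to H \to D \to L \to 0. \]
We then apply the comparison of coefficients to an unknown representation in place of an unknown crossed homomorphism. This leads to our main result.

\begin{thrm}[$=$ Theorem \ref{T-min}]\label{T-I-1}
Let $n \geq 3$, and let $L$ be a field of characteristic other than $2$.
\begin{enumerate}
\item If $n-1 \neq 0$ in $L$, the least dimension of an essential representation of $\Out F_n$ is $\binom{n+1}{2}$. It is attained exactly by $E$, $E^*$, $E \otimes \det$ and $E^* \otimes \det$.
\item If $n-1=0$ in $L$, the least dimension is $n+1$. It is attained exactly by $D$, $D^*$, $D \otimes \det$ and $D^* \otimes \det$.
\end{enumerate}
\end{thrm}

For $n \geq 6$ and characteristic zero or greater than $n+1$, the value $\binom{n+1}{2}$ follows by putting together the results of Kielak and Satoh, although this does not seem to have been noticed. The ranks $3$, $4$ and $5$, the small characteristics, and the list of the smallest representations require new arguments. We do not treat characteristic $2$.

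Theorem \ref{T-I-1} also corrects a statement in the literature. It is asserted in \cite{Ki2}, and quoted in \cite{TW}, that $\Out F_3$ has no essential representation of dimension at most $6$. The module $E$ is a counterexample of dimension $6$, and its matrices are given in (\ref{eq-E}). By Theorem \ref{T-I-1}, the only exceptions are $E$ and $E^*$.

Kielak's theorem describes the representations of dimension less than $\binom{n+1}{2}$. Our method extends the classification to a cubic range. Let $\mathfrak{sl}(H) \subset H^* \otimes H$ be the submodule of traceless elements. In characteristic zero, the crossed homomorphism defining $E$ also gives an essential extension
\[ 0 \to H \to E' \to \mathfrak{sl}(H) \to 0 \]
of dimension $n^2+n-1$.

\begin{thrm}[$=$ Theorem \ref{T-cla}]\label{T-I-2}
Let $n \geq 7$, and let $L$ have characteristic zero. Every representation of $\Out F_n$ of dimension less than $\binom{n}{3}$ is a direct sum of copies of
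\[ L, \ H, \ H^*, \ \Lambda^2 H, \ \Lambda^2 H^*, \ S^2 H, \ S^2 H^*, \ \mathfrak{sl}(H), \ E, \ E^*, \ E', \ (E')^* \]
and of their tensor products with $\det$. In particular, it is trivial on $[\IO_n,\IO_n]$.
\end{thrm}

The module $\Lambda^3 H$ shows that this list is no longer complete in dimension $\binom{n}{3}$.

In Section \ref{S-Pre}, we collect the relations which we need, and recall the eigenspace decomposition used in \cite{Ki1}. In Section \ref{S-Cro}, we construct the crossed homomorphisms and the modules $D$, $E$ and $E'$. We prove Theorem \ref{T-I-1} in Section \ref{S-Min}, and Theorem \ref{T-I-2} in Section \ref{S-App}.

\tableofcontents

\section{Preliminaries}\label{S-Pre}

\subsection{Notation and conventions}

\begin{itemize}
\item $L$ is a field of characteristic other than $2$. All modules are left modules of finite dimension over $L$.
\item Automorphisms act on $F_n$ from the left, and $[g,h]:=ghg^{-1}h^{-1}$. An automorphism and its class in $\Out F_n$ are denoted by the same letter.
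\item We fix a basis $x_1,\ldots,x_n$ of $F_n$. The class of $x \in F_n$ in $H$ is $[x]$. We set $e_i:=[x_i]$, and write $e_i^*$ for the dual basis.
\item For $I \subset \{1,\ldots,n\}$, the group $\Aut F_I$ consists of the automorphisms of $\langle x_i \mid i \in I \rangle$, extended by the identity on the other generators. We identify $\Aut F_2$ with $\Aut F_{\{1,2\}}$.
\item The \emph{twist} of a module $M$ is $M \otimes \det$.
\end{itemize}

\subsection{Nielsen's generators}

Let $\ep_i$ invert $x_i$, let $s_{ij}$ interchange $x_i$ and $x_j$, and set
\[ \rho_{ij} : x_i \mapsto x_i x_j, \qquad \lambda_{ij} : x_i \mapsto x_j x_i. \]
In each case the remaining generators are fixed. Let $W_n$ be the finite group generated by the $\ep_i$ and the $s_{ij}$. By Nielsen \cite{Nie}, $\Aut F_n$ is generated by $W_n$ and $\rho_{12}$. Put $\Delta:=\ep_1 \cdots \ep_n$ and $\sigma_{ij}:=\ep_j \rho_{ij}$. The following relations are verified by evaluating on the basis.

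\begin{itemize}
\item[\bf (R1)] $\ep_j \rho_{ij} \ep_j=\rho_{ij}^{-1}$, $\ep_i \rho_{ij} \ep_i=\lambda_{ij}^{-1}$, and $\ep_k$ commutes with $\rho_{ij}$ for $k \neq i,j$. Hence $\Delta \rho_{ij} \Delta=\lambda_{ij}$.
\item[\bf (R2)] $\rho_{ij}$ and $\lambda_{ij}$ commute with $\rho_{kl}$ and $\lambda_{kl}$ if $k \neq i,j$ and $l \neq i$. Moreover, $\rho_{ij}$ commutes with $\lambda_{il}$ for all $l \neq i$.
\item[\bf (R3)] $\rho_{23}\rho_{12}=\rho_{12}\rho_{13}\rho_{23}$.
\item[\bf (R4)] $\sigma_{ij}^2=(s_{ij}\sigma_{ij})^3=1$. Hence $\sigma_{ji}=\sigma_{ij}s_{ij}\sigma_{ij}$.
\end{itemize}

Conjugation by a permutation permutes the indices. When we argue ``by symmetry'', we refer to this.

\subsection{IA-automorphism group}

Let $\IA_n$ be the kernel of $\Aut F_n \to \GL(n,\Z)$. By Magnus \cite{Mag}, it is generated by the automorphisms
\begin{equation}\label{eq-mag}
 K_{ij}:=\rho_{ij}\lambda_{ij}^{-1}=[\rho_{ij},\Delta], \qquad K_{ijk}:=[\rho_{ij},\rho_{ik}]=[K_{ij},\rho_{ik}]
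\end{equation}
for distinct $i,j,k$. They send $x_i$ to $x_j^{-1}x_ix_j$ and to $x_i[x_j,x_k]$ respectively. It follows that an $\Out F_n$-module is essential if and only if $K_{12}$ acts nontrivially. For fixed $j$, the $K_{ij}$ commute with each other, and their product is inner. Hence
\begin{itemize}
\item[\bf (R5)] $\prod_{i \neq j} K_{ij}=1$ in $\Out F_n$.
\end{itemize}

Write $\bm{e}^i_{jk}:=e_i^* \otimes e_j \wedge e_k \in V$, and let $V_{\Z}$ be the integral version of $V$. The first Johnson homomorphism $\tau_1$ is given by
\[ \tau_1(K_{ij})=\bm{e}^i_{ij}, \qquad \tau_1(K_{ijk})=\bm{e}^i_{jk}. \]
It induces a $\GL(n,\Z)$-equivariant isomorphism $\IA_n^{\mathrm{ab}} \cong V_{\Z}$. (See \cite{Kaw}.) Therefore $\IO_n^{\mathrm{ab}}$ is the quotient of $V_{\Z}$ by the elements $\sum_{i} \bm{e}^i_{ij}$. Note that $\Delta$ acts on it as $-1$.

We also need the following standard fact.

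\begin{lem}\label{L-two}
Let $r \geq 3$. An $\Aut F_r$-module of dimension less than $2^{r-1}-1$ on which $\ep_1$ acts trivially is trivial. The same holds for an action of $\Aut F_3$ on a set with at most six elements.
\end{lem}

\begin{proof}
The normal closure of $\ep_1$ contains $K_{12}$, and hence $\IA_r$. It also contains all $\ep_i$ and $\rho_{ij}^2$, whose images generate the level two congruence subgroup of $\GL(r,\Z)$. So the action factors through the simple group $\GL(r,\Z/2\Z)$. This group has a subgroup $(\Z/2\Z)^{r-1}$ whose $2^{r-1}-1$ nontrivial characters are permuted transitively by its normalizer. This proves the first assertion. For the second, note that $\GL(3,\Z/2\Z)$ has an element of order $7$.
\end{proof}

\subsection{Eigenspace decomposition}\label{Ss-eig}

Here we follow Kielak \cite{Ki1}. Let $M$ be an $\Aut F_n$-module. Then $M=\bigoplus_I M_I$, where $I$ runs over the subsets of $\{1,\ldots,n\}$, and $\ep_i$ acts on $M_I$ as $-1$ for $i \in I$ and as $1$ otherwise. We write $M_i$, $M_{ij}$ and so on. We call $|I|$ the \emph{level} of $M_I$.

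The dimension of $M_I$ depends only on $j=|I|$, and we denote it by $m_j$. Thus
\[ \dim M=\sum_j \binom{n}{j} m_j. \]
The numbers $m_j$ are additive in exact sequences and unchanged by duality. Twisting interchanges $m_j$ and $m_{n-j}$. By (R1),
\begin{align}
 &\rho_{ij} \text{ preserves } M_I \oplus M_{I \cup \{i\}} \oplus M_{I \cup \{j\}} \oplus M_{I \cup \{i,j\}} && (i,j \notin I), \label{eq-dia} \\
 &K_{ij} \text{ preserves } M_I \oplus M_{I \cup \{j\}} && (j \notin I). \label{eq-K}
\end{align}

For $g \in \Aut F_n$, define operators on $M$ by $g^{\pm}:=(g \pm \Delta g \Delta)/2$. Then $g^+$ preserves the parity of the level, and $g^-$ reverses it. We have $\rho_{ij}^{\pm}=(\rho_{ij} \pm \lambda_{ij})/2$, and
\begin{equation}\label{eq-odd}
 2\rho_{ij}^-=\lambda_{ij}(K_{ij}-1)=(K_{ij}-1)\lambda_{ij}.
\end{equation}
If $M$ is essential, then $\rho_{12}^- \neq 0$. By (\ref{eq-dia}), two consecutive numbers $m_j$ and $m_{j+1}$ are then nonzero.

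\section{Construction of crossed homomorphisms and representations}\label{S-Cro}

\subsection{A crossed homomorphism on $\Out F_n$}

We recall the construction of \cite{Kaw} and \cite{Sat} in a form valid for all $n \geq 3$. The rule
\[ (v,\omega)(v',\omega'):=(v+v',\ \omega+\omega'+\tfrac12 v \wedge v') \]
makes $H \oplus \Lambda^2 H$ a group. Let $x \mapsto ([x],q(x))$ be the homomorphism from $F_n$ to this group which sends $x_i$ to $(e_i,0)$. For $g \in \Aut F_n$, the map $x \mapsto q(gx)-g \cdot q(x)$ is a homomorphism $F_n \to \Lambda^2 H$. Hence there is a unique $f_0(g) \in V$ such that
\[ f_0(g)(g[x])=q(gx)-g \cdot q(x). \]
This formula shows that $f_0(gh)=f_0(g)+g \cdot f_0(h)$. The crossed homomorphism $f_0$ vanishes on $W_n$, agrees with $\tau_1$ on $\IA_n$, and satisfies $f_0(\rho_{ij})=\frac12 \bm{e}^i_{ij}$.

Define equivariant maps $\iota : H \to V$ and $c : V \to H$ by
\[ \iota(h)(v):=v \wedge h, \qquad c(\eta \otimes a \wedge b):=\eta(a)b-\eta(b)a. \]
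Then $c \circ \iota=n-1$. Set $V^0:=\mathrm{Ker}(c)$, and
\[ f_1:=c \circ f_0, \qquad f:=\iota \circ f_1-(n-1)f_0. \]
In the notation of \cite{Sat}, $2f_0$ is Kawazumi's crossed homomorphism $f_K$, and $\iota \circ f_1$ is Morita's $f_M$ up to sign and coboundary.

The value of $f_0$ on the inner automorphism $\prod_{i \neq j} K_{ij}$ is $\iota(e_j)$. Therefore $f$ vanishes on the inner automorphisms, and defines a crossed homomorphism $f : \Out F_n \to V^0$. It vanishes on $W_n$, and
\begin{equation}\label{eq-f}
 f(K_{ij})=2f(\rho_{ij})=\iota(e_j)-(n-1)\bm{e}^i_{ij}.
\end{equation}
In characteristic zero, $f$ induces an isomorphism $\IO_n^{\mathrm{ab}} \otimes L \cong V^0$. If $n-1=0$ in $L$, then $f_1$ also descends to $\Out F_n$.

\subsection{The modules $D$, $E$ and $E'$}\label{Ss-mod}

Let $A$ and $B$ be $\GL(n,\Z)$-modules, and $z : \Out F_n \to \Hom(A,B)$ a crossed homomorphism. Then
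\begin{equation}\label{eq-ext}
 g \cdot (a,b):=(ga,\ gb+z(g)(ga))
\end{equation}
makes $A \oplus B$ an $\Out F_n$-module. It is essential if $z(K_{12}) \neq 0$. Its dual is obtained in the same way from $B^*$, $A^*$ and the negative of the transpose of $z$.

Let $E$ be the module given by $A=H$, $B=\Lambda^2 H$ and $z=f$. Explicitly, $W_n$ acts on $H \oplus \Lambda^2 H$ in the usual way, $\rho_{12}$ acts on $\Lambda^2 H$ in the usual way, and
\begin{equation}\label{eq-E}
\begin{split}
 \rho_{12}\, e_1 &= e_1+e_2-\tfrac{n-2}{2}\, e_1 \wedge e_2, \qquad \rho_{12}\, e_2=e_2, \\
 \rho_{12}\, e_k &= e_k+\tfrac12\, e_k \wedge e_2 \qquad (k \geq 3).
\end{split}
\end{equation}
Since $K_{12}\,e_3=e_3+e_3 \wedge e_2$, the module $E$ is essential. Its dimension is $\binom{n+1}{2}$.

If $n-1=0$ in $L$, let $D$ be given by $A=L$, $B=H$ and $z=f_1$. It is essential because $f_1(K_{12})=e_2$.

In characteristic zero, consider the five modules
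\[ A_0:=\Lambda^2 H^*, \quad A_1:=H^*, \quad A_2:=\mathfrak{sl}(H), \quad A_3:=H, \quad A_4:=\Lambda^2 H. \]
For $u=\eta \otimes a \wedge b \in V$, $v \in H$ and $\xi \in H^*$, put
\[\begin{split}
 \varphi_4(u)(v) &:= \eta(v)\, a \wedge b, \\
 \varphi_3(u)(\xi \otimes v) &:= \eta(v)\,(\xi(a)b-\xi(b)a), \\
 \varphi_2(u)(\xi) &:= \eta \otimes (\xi(a)b-\xi(b)a),
\end{split}\]
and let $\varphi_1(u)$ be the negative of the transpose of $\varphi_4(u)$. Extending linearly and restricting to $V^0$, we obtain equivariant maps
\[ \varphi_i : V^0 \to \Hom(A_{i-1},A_i) \qquad (1 \leq i \leq 4). \]
With respect to the trace form, $\varphi_2(u)$ is the negative of the transpose of $\varphi_3(u)$. Let $E'$ be the module given by $z=\varphi_3 \circ f$. Then $\varphi_i \circ f$ gives $E^*$, $(E')^*$, $E'$ and $E$ for $i=1,2,3$ and $4$ respectively.

\subsection{An observation}

\begin{lem}\label{L-res}
Let $T$ be a $\GL(n,\Z)$-module on which $\Delta$ acts as $-1$. Every crossed homomorphism $z : \Out F_n \to T$ is cohomologous to one with $z(\Delta)=0$. A crossed homomorphism with $z(\Delta)=0$ is determined by its restriction to $\IO_n$.
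\end{lem}

\begin{proof}
For the first assertion, add the coboundary of $z(\Delta)/2$. If $z(\Delta)=0$, then $z([g,\Delta])=z(g)-g \cdot z(g^{-1})=2z(g)$. Since $[g,\Delta] \in \IO_n$, the second assertion follows.
\end{proof}

\section{The smallest essential representations}\label{S-Min}

\begin{thm}\label{T-min}
Let $n \geq 3$, and let $M$ be an essential $\Out F_n$-module.
\begin{enumerate}
\item If $n-1 \neq 0$ in $L$ and $\dim M \leq \binom{n+1}{2}$, then $M$ or its twist is isomorphic to $E$ or $E^*$.
\item If $n-1=0$ in $L$ and $\dim M \leq n+1$, then $M$ or its twist is isomorphic to $D$ or $D^*$.
\end{enumerate}
\end{thm}

The proof has six steps. A dimension count leaves two possible shapes for $M$ (Step I). For the first shape, we solve the relations completely (Steps II and III). For the second, we show that the module cannot be simple (Steps IV and V), and then study the resulting homomorphism on $\IO_n^{\mathrm{ab}}$ (Step VI).

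\medskip
\noindent{\bf Step I.} (The two shapes.)

\begin{lem}\label{L-shape}
Suppose that $\dim M \leq \binom{n+1}{2}$, and that $m_j$ and $m_{j+1}$ are nonzero for some $j$. Then $M$ or its twist has one of the following shapes.
\begin{itemize}
\item Shape $(1,2)$: $m_1=m_2=1$, and all other $m_i$ vanish.
\item Shape $(0,1)$: $m_0,m_1>0$ and $m_2=0$.
\end{itemize}
If the shape is $(0,1)$ and $m_3 \neq 0$, then $n \leq 4$ and $m_1=1$. If moreover $n=4$, then $m_3=1$.
\end{lem}

\begin{proof}
We have $\binom{n+1}{j+1}=\binom{n}{j}+\binom{n}{j+1} \leq \binom{n+1}{2}$. So we may assume $j \leq 1$ after twisting. If $j=1$, equality holds and we get shape $(1,2)$. If $j=0$, the levels greater than one have total dimension less than $\binom{n}{2}$. Hence $m_2=0$, and $m_3=0$ for $n \geq 5$. For $n=4$ we have $1+4m_1+4m_3 \leq 10$, and for $n=3$ we have $1+3m_1 \leq 6$.
\end{proof}

\medskip
\noindent{\bf Step II.} (A computation in rank two.)

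\begin{lem}\label{L-rank2}
Let $N$ be an $\Aut F_2$-module such that $N_{\es}$, $N_1$ and $N_2$ are lines and $N_{12}=0$. Let $s_{12}$ act on $N_{\es}$ by $\kappa=\pm1$. Choose generators $y_0 \in N_{\es}$ and $y_1 \in N_1$, and put $y_2:=\kappa s_{12}y_1$. Then $N$ has one of the following types.
\begin{itemize}
\item[(a)] $\rho_{12}^-=0$ and $K_{12}=1$.
\item[(b)] $\kappa\rho_{12}$ fixes $y_0$ and $y_1$, and sends $y_2$ to $y_2-y_1+ty_0$ with $t \neq 0$. The operator $K_{12}-1$ sends $y_2$ to $2ty_0$, and kills $y_0$ and $y_1$.
\item[(c)] $\kappa\rho_{12}$ fixes $y_2$, sends $y_1$ to $y_1+y_2$, and sends $y_0$ to $y_0+ty_2$ with $t \neq 0$. The operator $K_{12}-1$ sends $y_0$ to $2ty_2$, and kills $y_1$ and $y_2$.
\item[(d)] For some $a \in \{1,2\}$, $\rho_{12}$ interchanges $N_{\es}$ and $N_a$, and preserves the third line. The operator $K_{12}$ is $-1$ on $N_{\es} \oplus N_a$, and $1$ on the third line.
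\end{itemize}
\end{lem}

\begin{proof}
Put $s:=\kappa s_{12}$ and $\sigma:=\kappa\sigma_{12}$, so that $\kappa\rho_{12}=\ep_2\sigma$. The operator $s$ is a reflection, and $\sigma$ is conjugate to $s$ by (R4). Thus $\sigma(y)=y-d(y)r$ for a vector $r=\sum r_iy_i$ and a linear form $d=\sum d_iy_i^*$ with $d(r)=2$.

If $\sigma=s$, we are in case (a). Otherwise $s\sigma$ has order $3$ and determinant $1$, and fixes a nonzero vector. Its trace is therefore $0$, also in characteristic $3$. We obtain
\begin{equation}\label{eq-rd}
 r_0d_0+r_1d_1+r_2d_2=2, \qquad r_0d_0+r_1d_2+r_2d_1=1.
\end{equation}

Here $\Delta=\ep_1\ep_2$, and $K_{12}^{-1}=\sigma\Delta\sigma\Delta$ commutes with $\ep_1$. Hence $\Delta$ commutes with the reflection $\sigma\ep_1\sigma$. It follows that
\[ \sigma y_1=y_1-d_1r \qquad \text{and} \qquad y_1^* \circ \sigma=y_1^*-r_1d \]
are eigenvectors of $\Delta$ with the same eigenvalue.

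If this eigenvalue is $1$, then $r_1d_1=1$ and $r_2=d_2=0$. So $r_0d_0=1$, and we get (d) with $a=1$. If it is $-1$, then $r_0d_1=r_1d_0=0$. By (\ref{eq-rd}), there are four possibilities.
\begin{itemize}
\item If $r_0=d_0=0$, we get (a).
\item If $r_0 \neq 0=d_0$, then $d_1=0$, $r_1d_2=1$ and $r_2d_2=2$. This is (b).
\item If $r_0=0 \neq d_0$, then $r_1=0$, $r_2d_1=1$ and $r_2d_2=2$. This is (c).
\item If $r_0d_0 \neq 0$, then $r_1=d_1=0$ and $r_0d_0=r_2d_2=1$. This is (d) with $a=2$.
\end{itemize}
In each case, $K_{12}$ is computed from $K_{12}=[\rho_{12},\Delta]$.
\end{proof}

\medskip
\noindent{\bf Step III.} (Modules of shape $(1,2)$.)

\begin{pro}\label{P-12}
An essential $\Out F_n$-module $M$ of shape $(1,2)$ is isomorphic to $E$ or $E^*$.
\end{pro}

\begin{proof}
As an $\Aut F_2$-module, $M$ is the direct sum of
\[ X:=M_{12} \oplus M_2 \oplus M_1, \qquad Y_k:=M_k \oplus M_{1k} \oplus M_{2k} \quad (k \geq 3) \]
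and the lines $M_{kl}$ with $k,l \geq 3$. The commutator $K_{12}$ is trivial on these lines. Lemma \ref{L-rank2} applies to $X \otimes \det$ and to $Y_k$, with $N_{\es}$, $N_1$, $N_2$ in the order displayed. By the type of $X$ we mean that of $X \otimes \det$. The $Y_k$ are isomorphic to each other, and we write $Y$ for any of them.

The plane $\Pi:=M_1 \oplus M_{12}$ is preserved by all $K_{i2}$. The action of $K_{12}$ on $\Pi$ is described by the type of $X$. By symmetry, that of $K_{k2}$ for $k \geq 3$ is described by the type of $Y$. In both cases $\Pi$ plays the role of $N_{\es} \oplus N_2$. So the action on $\Pi$ is trivial exactly for type (a), and fails to be unipotent exactly for type (d).

\smallskip
{\bf (i)} (Type (d) does not occur.)
Let $n=3$. By (R5), if one of $X$ and $Y$ has type (d), then both have. In that case $\Out F_3$ permutes the six lines $M_I$ nontrivially, while $\ep_1$ preserves each of them. This contradicts Lemma \ref{L-two}.

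Let $n \geq 4$. Suppose that $Y$ has type (d) with index $a$, and put $b:=a+2$. Then $\rho_{34}\rho_{12}M_b=\rho_{34}M_{ab}=M_a$. On the other hand,
\[ \rho_{12}\rho_{34}M_b \subset \rho_{12}(M_3 \oplus M_4 \oplus M_{34}) \subset Y_3 \oplus Y_4 \oplus M_{34}. \]
This contradicts (R2). So the commuting operators $K_{k2}$, $k \geq 3$, are unipotent on $\Pi$. By (R5) so is $K_{12}$, and $X$ does not have type (d).

\smallskip
{\bf (ii)} (A submodule.)
If $Y$ had type (a), so would $X$ by (R5), and $M$ would not be essential. Duality interchanges (b) and (c), so we may assume that $Y$ has type (c). Then each $K_{k2}$ with $k \geq 3$ fixes $M_{12}$ pointwise, and hence so does $K_{12}$. Thus $X$ has type (a) or (b), and for $n=3$ it has type (b). It follows that $B:=\bigoplus M_{ij}$ is a submodule, on which all $K_{ij}$ act trivially. Put $A:=M/B$.

\smallskip
{\bf (iii)} (The modules $A$ and $B$.)
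We claim that each of the planes $M_{1k} \oplus M_{2k}$ and $A_{\{1\}} \oplus A_{\{2\}}$ has a basis $v_1,v_2$, taken from the two lines in this order, such that
\begin{equation}\label{eq-std}
 \kappa s_{12}v_1=v_2, \qquad \kappa\rho_{12}v_1=v_1+v_2, \qquad \kappa\rho_{12}v_2=v_2
\end{equation}
for some sign $\kappa$. For $M_{1k} \oplus M_{2k}$, this is contained in (c). For $A$ and $n=3$, take $v_1=y_2$ and $v_2=-y_1$ in (b), and recall that twisting changes the sign of $s_{12}$. For $A$ and $n \geq 4$, use the $\Aut F_2$-isomorphism
\[ K_{34}-1 : A_{\{1\}} \oplus A_{\{2\}} \to M_{14} \oplus M_{24}. \]

Order the lines of $A \oplus B$ by the sum of their indices. By (\ref{eq-std}) and symmetry, all $\rho_{ij}$ with $i<j$ are triangular. By (R3), $\rho_{13}$ is a commutator of triangular operators, so it is unipotent. The same is then true of its conjugate $\rho_{12}$. Therefore all the signs $\kappa$ are $1$, and $\rho_{12}$ is trivial on the lines $M_{12}$, $A_{\{k\}}$ and $M_{kl}$ for $k,l \geq 3$.

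On each of these lines, $s_{12}$ acts in the same way as its conjugate $\sigma_{12}$, and hence as $\ep_2$. This determines $M$ as a $W_n$-module, and we may identify it with $H \oplus \Lambda^2 H$. By (\ref{eq-std}), $\rho_{12}$ acts on $A=H$ and on $B=\Lambda^2 H$ in the usual way.

\smallskip
{\bf (iv)} (The extension.)
From the types of $X$ and $Y$, we have
\[ \rho_{12}e_1=e_1+e_2+t'e_1 \wedge e_2, \quad \rho_{12}e_2=e_2, \quad \rho_{12}e_k=e_k+te_k \wedge e_2 \]
for $k \geq 3$. Here $t \neq 0$, and $t$ is independent of $k$ by symmetry. Applying (R5) with $j=2$ to $e_1$, we get $t'+(n-2)t=0$. After rescaling $\Lambda^2 H$ we have $t=1/2$, and we arrive at (\ref{eq-E}).
\end{proof}

\medskip
\noindent{\bf Step IV.} (Modules with $m_2=0$.)

We state the next lemma for $\Aut F_n$, since it is needed in this form in Section \ref{S-App}. If $m_2=0$, then (\ref{eq-dia}) shows that $\rho_{ij}^-$ kills $M_k \oplus M_{ijk}$ for $k \neq i,j$. So $K_{ij}$ is trivial on $M_k$ by (\ref{eq-odd}). For an $\Out F_n$-module, (R5) then shows that $K_{12}$ is trivial on $M_1$ as well.

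\begin{lem}\label{L-01}
Let $n \geq 3$, and let $M$ be an $\Aut F_n$-module with $m_2=0$ such that $K_{12}$ is trivial on $M_1$. Assume that $m_3=0$ or $m_1=1$. Then:
\begin{enumerate}
\item The subspace $Z:=\rho_{ij}^-M_j$ of $M_{\es}$ is independent of $i$ and $j$.
\item $Z \oplus \bigoplus_{I \neq \es} M_I$ is a submodule.
\item If $n \geq 4$, then $Z$ is a submodule.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{eq-dia}), (\ref{eq-K}) and (\ref{eq-odd}), we have
\begin{equation}\label{eq-blocks}
 \rho_{ij}^+M_{\es} \subset M_{\es}, \qquad \rho_{ij}^-M_{\es} \subset M_j, \qquad \rho_{ij}^-M_k=0 \quad (k \neq j).
\end{equation}
Let $\pi$ be the projection onto $M_{\es}$, and put $Z_{ij}:=\rho_{ij}^-M_j=\pi\rho_{ij}^-M$. By (R4),
\[ Z_{21}=\pi\sigma_{21}M_1=\pi\sigma_{12}s_{12}\sigma_{12}M_1 \subset \pi\sigma_{12}(M_1 \oplus M_2)=Z_{12}. \]
Hence $Z_{ij}=Z_{ji}$.

Next we show that $Z_{12}$ is stable under every $\rho_{kl}^+$. If $l=2$, or if $k,l \geq 3$, then $\rho_{kl}^+$ commutes with $\rho_{12}^-$ by (R2). In these cases
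\[ \rho_{kl}^+Z_{12} \subset M_{\es} \cap \rho_{12}^-M=Z_{12}. \]
Since $Z_{12}=Z_{21}$, by symmetry only $(k,l)=(1,3)$ remains. For $v \in M_2$, apply $\pi$ to $\lambda_{13}\rho_{12}v=\rho_{12}\lambda_{13}v$. By (\ref{eq-blocks}), the result is
\[ \rho_{13}^+\rho_{12}^-v=\rho_{12}^-\lambda_{13}v. \]
Thus $\rho_{13}^+Z_{12} \subset Z_{12}$. If $m_3=0$, then $\lambda_{13}M_2=M_2$, and this inclusion is an equality.

By (R4), $s_{13}\sigma_{13}=\sigma_{13}\sigma_{31}$. Restricting to $M_{\es}$ and applying $\pi$, we get
\[ s_{13}\rho_{13}^+=\rho_{13}^+\rho_{31}^+ \quad \text{on } M_{\es}. \]
If $\rho_{13}^+Z_{12}=Z_{12}$, this gives $Z_{32}=s_{13}Z_{12} \subset Z_{12}$. Otherwise $m_1=1$, and $Z_{12}$ is a line killed by $\rho_{13}^+$. Then $\sigma_{13}Z_{12} \subset M_3$, and so $Z_{12}=\pi\sigma_{13}^2Z_{12} \subset Z_{13}$. In either case, symmetry and $Z_{ij}=Z_{ji}$ give (1).

Assertion (2) follows from (1) and the stability of $Z$ under $\rho_{12}^+$. If $n \geq 4$, then
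\[ \rho_{12}^-Z=\rho_{12}^-\rho_{34}^-M_4=\rho_{34}^-\rho_{12}^-M_4=0, \]
and we obtain (3).
\end{proof}

\medskip
\noindent{\bf Step V.} (Simple modules.)

\begin{pro}\label{P-sim}
No simple $\Out F_n$-module of dimension at most $\binom{n+1}{2}$ is essential.
\end{pro}

\begin{proof}
Suppose that $M$ is simple and essential. Since $E$ is not simple, we may assume that $M$ has shape $(0,1)$, by Lemma \ref{L-shape} and Proposition \ref{P-12}. Then Lemma \ref{L-01} applies. Part (2) gives $Z=M_{\es}$, and for $n \geq 4$ this contradicts (3).

Let $n=3$. Then $m_1=1$, so $M_{\es}=Z$ is a line. Apply Lemma \ref{L-rank2} to $M_{\es} \oplus M_1 \oplus M_2$. In types (a) and (c) we would have $Z=0$. In type (b), $M_{\es}$ would be a submodule. So the type is (d), and $a=2$ because $K_{12}$ is trivial on $M_1$.

Now each $K_{ij}$ acts by a sign on each of the lines $M_{\es}$, $M_1$, $M_2$ and $M_3$, and $\rho_{ik}^{-1}M_{\es}=M_k$. By (\ref{eq-mag}), $\IO_3$ acts on $M_{\es}$ by a character $\psi$ with values $\pm1$. Since $M$ is simple, it is the direct sum of the eigenspaces of the conjugates of $\psi$. There are at most six such conjugates, and $\ep_1$ fixes them since it acts trivially on $V_{\Z}/2V_{\Z}$. By Lemma \ref{L-two}, there is only one, so $K_{12}$ is a scalar. But $K_{12}$ is $-1$ on $M_{\es}$ and $1$ on $M_1$.
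\end{proof}

\medskip
\noindent{\bf Step VI.} (The rest of the proof of Theorem \ref{T-min}.)

Let $M$ be essential, with $\dim M \leq \binom{n+1}{2}$. If $M$ or its twist has shape $(1,2)$, then Proposition \ref{P-12} applies, and $\dim M=\binom{n+1}{2}>n+1$. So we assume that neither has this shape. We have to show that $n-1=0$ in $L$, and to identify $M$ when $\dim M \leq n+1$.

Choose an essential subquotient $M'$ of least dimension. It is not simple, by Proposition \ref{P-sim}. Let $B$ be a simple submodule of $M'$, and $A$ a simple quotient. The group $\IO_n$ is trivial on every proper subquotient of $M'$. Hence $g \mapsto g-1$ defines a nonzero equivariant homomorphism
\[ \varphi : \IO_n^{\mathrm{ab}} \to \Hom(A,B). \]

The element $\Delta$ acts by a sign on each of the simple $\GL(n,\Z)$-modules $A$ and $B$. These signs are opposite, since $\varphi \neq 0$. In particular $A \not\cong B$, and $\dim (A \oplus B) \leq \dim M$. The map $\varphi(K_{12})$ is nonzero, and changes the level by one. So Lemma \ref{L-shape} applies to $A \oplus B$.

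Neither $A \oplus B$ nor its twist has shape $(1,2)$, for then $A \oplus B$ would have the same numbers $m_j$ as $M$. After twisting and dualizing $M$ if necessary, we may assume that $A \oplus B$ has shape $(0,1)$ and that $\Delta=1$ on $A$. Then $A$ has no part of level one or two. By (\ref{eq-dia}), $A_{\es}$ is a submodule, and hence $A=A_{\es}$.

\smallskip
\noindent{\bf Claim.} $\varphi(K_{123})=0$.
\smallskip

Suppose not. The image of $\varphi(K_{123})$ lies in $B_{123}$. By Lemma \ref{L-shape}, either $n=3$ and $\dim B \geq 4$, or $n=4$ and $\dim B=8$. In both cases $\dim A \leq 2$, so $A=L$ by Lemma \ref{L-two}. Thus $\varphi$ induces a surjection $V/\iota(H) \to B$.

For $n=3$, we have $V/\iota(H) \cong S^2H^* \otimes \det$. This module is simple of dimension $6$ since $2 \neq 0$ in $L$, whereas $\dim B \leq 5$.

For $n=4$, the space $B_{123}$ is a line. So $\varphi(\bm{e}^1_{23})$ is a multiple of its conjugate $\varphi(\bm{e}^2_{13})$. The operator $\rho_{41}-1$ kills $\bm{e}^2_{13}$, and sends $\bm{e}^1_{23}$ to $-\bm{e}^4_{23}$. Hence $\varphi(\bm{e}^4_{23})=0$, and $\varphi(\bm{e}^1_{23})=0$ by symmetry. This proves the claim.

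\smallskip
Since
\[ \rho_{21} \cdot \bm{e}^1_{23}=\bm{e}^1_{23}-\bm{e}^2_{13}+\bm{e}^1_{13}-\bm{e}^2_{23}, \]
the claim shows that $\varphi(K_{ij})$ is independent of $i$. Then (R5) gives $(n-1)\varphi(K_{12})=0$, and so $n-1=0$ in $L$. This proves (1).

Finally, assume that $\dim M \leq n+1$. Then $A=L$, $\dim B=n$, and $M$ is an extension of $L$ by $B$. We have just seen that $\varphi$ factors through $c : V \to H$. Since $H$ is simple, we may identify $B$ with $H$ in such a way that $\varphi$ is the restriction of $f_1$. By Lemma \ref{L-res}, the crossed homomorphism defining $M$ is cohomologous to $f_1$. Hence $M \cong D$, and Theorem \ref{T-min} is proved. \hfill $\square$

\medskip

In $E$, $E^*$, $E \otimes \det$ and $E^* \otimes \det$, the operator $K_{12}-1$ changes the level as
\[ 1 \to 2, \qquad 2 \to 1, \qquad n-1 \to n-2, \qquad n-2 \to n-1 \]
respectively. So these modules are pairwise non-isomorphic for $n \geq 4$, and the same argument applies to $D$. For $n=3$, Proposition \ref{P-12} gives $E \otimes \det \cong E^* \not\cong E$.

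\section{An application: the classification in dimension less than $\binom{n}{3}$}\label{S-App}

In this section we assume $n \geq 7$. Put
\[ \mathcal{S}:=\{ L, \ H, \ H^*, \ \Lambda^2 H, \ \Lambda^2 H^*, \ S^2 H, \ S^2 H^*, \ \mathfrak{sl}(H) \}. \]

\begin{thm}\label{T-cla}
In characteristic zero, every $\Out F_n$-module of dimension less than $\binom{n}{3}$ is a direct sum of copies of the members of $\mathcal{S}$, of $E$, $E^*$, $E'$ and $(E')^*$, and of their twists.
\end{thm}

We first show that $\IO_n$ is trivial on each composition factor, then identify the factors, and finally determine the extensions.

\subsection{Simple modules}

In this subsection, $L$ may be any field of characteristic other than $2$.

\begin{lem}\label{L-deg1}
Let $r \geq 4$, and let $N$ be an $\Aut F_r$-module with $m_j=0$ for all $j \geq 2$. Assume that $\Aut F_{\{2,\ldots,r\}}$ acts trivially on $N_1$. Then there are idempotents $\beta_i$ of $N_i$ and linear maps $w_i : N_i \to N_{\es}$ such that, for $v \in N_i$ and $j \neq i$,
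\begin{equation}\label{eq-deg1}
\begin{split}
 \rho_{ij}v &= v+s_{ij}\beta_iv, \\
 \rho_{ji}v &= v-s_{ij}(1-\beta_i)v+w_iv, \qquad K_{ji}v=v+2w_iv.
\end{split}
\end{equation}
We have $w_i\beta_i=0$, and $\Aut F_r$ fixes the image of $w_i$ pointwise. All $K_{jl}$ with $l \neq i$ and all $K_{jlm}$ are trivial on $N_i$.
\end{lem}

\begin{proof}
We have $\rho_{23}K_{12}\rho_{23}^{-1}=K_{12}K_{13}$. Every factor preserves $N_1$, and $\rho_{23}$ is trivial there. So $K_{13}$ is trivial on $N_1$, and Lemma \ref{L-01} applies. The subspace $Z=\rho_{34}^-N_4$ is fixed pointwise by $\Aut F_2$, and hence by $\Aut F_r$ by symmetry.

For $v \in N_1$, let $v_{(i)} \in N_i$ be its image under any permutation sending $1$ to $i$. By (\ref{eq-blocks}) and symmetry, we can write
\[ \rho_{ij}v_{(i)}=(\alpha v)_{(i)}+(\beta v)_{(j)}, \qquad
   \rho_{ij}v_{(j)}=(\gamma v)_{(i)}+(\delta v)_{(j)}+wv, \]
where $\alpha,\beta,\gamma,\delta \in \mathrm{End}(N_1)$ and $w : N_1 \to Z$ do not depend on $i$ and $j$. For $\lambda_{ij}$, replace $w$ by $-w$. Comparing components in the relations, we obtain the following equations.
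\begin{center}
\begin{tabular}{c|c|c} \hline
 relation & applied to & consequence \\ \hline
 $\rho_{32}\rho_{12}=\rho_{12}\rho_{32}$ & $v_{(1)}$ & $\gamma\beta=0$, \ $w\beta=0$ \\
 $\lambda_{13}\rho_{12}=\rho_{12}\lambda_{13}$ & $v_{(2)}$ & $\beta\gamma=0$ \\
 $\sigma_{12}^2=1$ & $v_{(1)}$, $v_{(2)}$ & $\alpha^2-\gamma\beta=1$, \ $\delta^2-\beta\gamma=1$ \\
 (R3) & $v_{(1)}$, $v_{(3)}$ & $\alpha^2=\alpha$, \ $\beta^2=\beta$, \ $\delta^2=\delta$ \\
 $\sigma_{21}=\sigma_{12}s_{12}\sigma_{12}$ & $v_{(1)}$ & $\delta=\alpha\beta-\gamma\alpha$ \\ \hline
\end{tabular}
\end{center}
Thus $\alpha=\delta=1$ and $\gamma=\beta-1$. This gives the formulas for $\rho_{ij}$ and $\rho_{ji}$, and the assertions on the $K_{jl}$ follow from (\ref{eq-odd}).

On the submodule $Z \oplus \bigoplus N_i$, the operator $K_{jl}-1$ is the projection to $N_l$ followed by $2w_l$. It commutes with $\rho_{jm}$ for $m \neq l$. Hence $K_{jlm}$ is trivial on this submodule.
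\end{proof}

\begin{pro}\label{P-sim3}
No simple $\Out F_n$-module of dimension less than $\binom{n}{3}$ is essential.
\end{pro}

\begin{proof}
Suppose that $M$ is simple and essential. The $\IO_n$-fixed vectors form a submodule, so neither $M$ nor $M^*$ has a nonzero one.

We have $m_j=0$ for $3 \leq j \leq n-3$. By (\ref{eq-dia}), the levels at most two form a submodule. So we may assume, after twisting, that $m_j=0$ for all $j \geq 3$. If $m_2=0$, then $m_0,m_1>0$, and parts (2) and (3) of Lemma \ref{L-01} contradict simplicity. Hence $0<m_2<(n-2)/3$. By Lemma \ref{L-two}, $\Aut F_{\{3,\ldots,n\}}$ acts trivially on $M_{12}$.

For each $k$, we apply Lemma \ref{L-deg1} to the $(-1)$-eigenspace $M_k \oplus \bigoplus_i M_{ik}$ of $\ep_k$, as a module over $\Aut F_{\{1,\ldots,n\} \setminus \{k\}}$. We get idempotents $\beta_i$ of $M_{ik}$ and maps $w_i : M_{ik} \to M_k$, such that (\ref{eq-deg1}) holds for $v \in M_{ik}$ and $j \neq i,k$. They are determined by (\ref{eq-deg1}), and so are compatible with permutations. Comparing the components in $M_{34}$ of $\rho_{13}\rho_{24}v=\rho_{24}\rho_{13}v$, we see that $\beta_1$ and $\beta_2$ commute on $M_{12}$.

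\smallskip
{\bf (i)} Let $R=\bigoplus R_{ij} \subset \bigoplus M_{ij}$ be a $W_n$-stable subspace such that $R_{ij}$ is stable under $\beta_i$ and killed by $w_i$, for all $i \neq j$. We claim that $R=0$.

By Lemma \ref{L-deg1}, every $K_{jl}$ with $\{j,l\} \neq \{1,2\}$ is trivial on $R_{12}$. By (R5), so are $K_{12}$ and $K_{21}$. Thus all $K_{jl}$ are trivial on $R$. By Lemma \ref{L-deg1} again, $K_{jlm}$ is trivial on $R_{12}$ unless its indices include both $1$ and $2$. Up to symmetry and inversion, the remaining Magnus generators are
\[ K_{123}=[K_{12},\rho_{13}] \qquad \text{and} \qquad K_{312}=[K_{31},\rho_{32}]. \]
By (\ref{eq-deg1}) and (R1), $\rho_{13}^{-1}$ and $\rho_{32}^{-1}$ map $R_{12}$ into $R$. So these generators are also trivial on $R_{12}$. Hence $R_{12}$ is fixed by $\IO_n$, and the claim follows.

\smallskip
{\bf (ii)} Taking $R_{ij}=\beta_i\beta_jM_{ij}$, we get $\beta_1\beta_2=0$. By (\ref{eq-deg1}) and (R1), the idempotent $\beta_i$ for $M^*$ is the transpose of $1-\beta_i$. So the same argument for $M^*$ gives
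\begin{equation}\label{eq-mixed}
 (1-\beta_i)(1-\beta_j)=0 \quad \text{on } M_{ij}.
\end{equation}
Also, the maps $w_i$ are nonzero, since otherwise we could take $R_{ij}=M_{ij}$.

\smallskip
{\bf (iii)} Put $T_k:=w_i(M_{ik}) \neq 0$. It is fixed pointwise by $\Aut F_{\{1,\ldots,n\} \setminus \{k\}}$, and therefore does not depend on $i$. Let $u \in T_1$. Since $w_4\beta_4=0$, we can write
\[ u=w_4v=\rho_{54}^-v \]
with $v \in M_{14}$ and $\beta_4v=0$. Then $\beta_1v=v$ by (\ref{eq-mixed}). So (\ref{eq-deg1}) gives $\rho_{12}v=v+s_{12}v$ and $\rho_{21}v=v$. Since $\rho_{54}^-$ commutes with $\Aut F_2$, we get
\[ \rho_{12}u=u+s_{12}u, \qquad \rho_{21}u=u. \]
Hence $\bigoplus T_k$ is a nonzero submodule. It is proper because $m_2>0$, and this is a contradiction.
\end{proof}

\subsection{Representations of $\GL(n,\Z)$}

From now on we take $L=\C$. This is enough for Theorem \ref{T-cla}. Indeed, a module in characteristic zero is defined over a finitely generated field, which embeds in $\C$. The modules in the theorem are defined over $\Q$, and modules which become isomorphic after a field extension are isomorphic.

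We use superrigidity in the following form: for $n \geq 3$, a finite dimensional complex representation of $\SL(n,\Z)$ in which the elementary matrices act unipotently extends to an algebraic representation of $\SL(n,\C)$. (See \cite{Ste}, or \cite[Corollary 2.3]{Har}.)

\begin{lem}\label{L-GL}
A $\GL(n,\Z)$-module of dimension less than $\binom{n}{3}$ is a direct sum of members of $\mathcal{S}$ and their twists. If $A$ and $B$ are two of these sixteen modules, then every nonzero equivariant map $V^0 \to \Hom(A,B)$ is a multiple of some $\varphi_i$, with $(A,B)$ equal to $(A_{i-1},A_i)$ or to $(A_{i-1} \otimes \det, A_i \otimes \det)$.
\end{lem}

\begin{proof}
Consider the subgroup $\Z^{n-1}$ of $\GL(n,\Z)$ generated by the images of $\rho_{12},\ldots,\rho_{1n}$. Its characters occurring in the module form a finite set stable under $\GL(n-1,\Z)$, so they have finite order. A nontrivial one would have a power of prime order $p$. Its orbit would then have at least $p^{n-1}-1 \geq \binom{n}{3}$ elements. Hence the elementary matrices act unipotently, and the restriction to $\SL(n,\Z)$ is algebraic. In particular, the module is semisimple.

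The Weyl group orbit of each weight has fewer than $\binom{n}{3}$ elements. As $n \geq 7$, each weight has at least $n-2$ equal coordinates. Normalize a highest weight $\mu$ so that these coordinates are zero. Suppose that $\sum |\mu_i| \geq 3$. Moving one unit from a coordinate of absolute value at least $2$ to a zero coordinate gives another weight. Repeating this, we reach a weight with exactly three nonzero coordinates, which is impossible. So $\sum |\mu_i| \leq 2$, and $\mu$ is the highest weight of a member of $\mathcal{S}$. The extensions of this member to $\GL(n,\Z)$ are itself and its twist.

Now let $A,B \in \mathcal{S}$, and let a scalar matrix $t$ act on them by $t^a$ and $t^b$. Suppose that there is a nonzero $\SL(n,\Z)$-map $V^0 \to \Hom(A,B)$. By Zariski density it is an $\SL(n,\C)$-map, so $b-a \equiv 1 \pmod n$. Since $|a|,|b| \leq 2$, we get $b=a+1$. The map is then $\GL(n,\C)$-equivariant, which rules out twisting just one of $A$ and $B$.

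When $b=a+1$, the module $\Hom(A,B)$ is a summand of $H^* \otimes H \otimes H$. The module $V^0$ is simple, with highest weight $(1,1,0,\ldots,0,-1)$. By Pieri's rule it occurs once in $H^* \otimes H \otimes H$, and it occurs in neither $H^* \otimes S^2H$ nor $H$. This leaves exactly the four maps $\varphi_i$.
\end{proof}

Let $N$ be a $\GL(n,\Z)$-module of dimension less than $\binom{n}{3}$, and let $U_i$ be the multiplicity space of $A_i$ in $N$. By Lemma \ref{L-GL}, an equivariant map $\varphi : V^0 \to \mathrm{End}(N)$ is the same as a sequence of linear maps
\begin{equation}\label{eq-seq}
 U_0 \xrightarrow{t_1} U_1 \xrightarrow{t_2} U_2 \xrightarrow{t_3} U_3 \xrightarrow{t_4} U_4,
\end{equation}
together with a second such sequence for the twists. Namely, $\varphi(u)$ is the sum of the operators $\varphi_i(u) \otimes t_i$ over both sequences.

\subsection{Extensions}

We now show that these sequences are complexes. For mapping class groups, extensions with three layers were excluded in \cite{KSZZ} by a cup product computation. In our case, one commutation relation is enough.

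\begin{lem}\label{L-comm}
Put $u:=f(K_{12})$ and $u':=f(K_{34})$. Then for $i=1,2,3$,
\[ \varphi_{i+1}(u')\varphi_i(u) \neq \varphi_{i+1}(u)\varphi_i(u'). \]
\end{lem}

\begin{proof}
We use (\ref{eq-f}). For $i=3$, we have
\[ \varphi_3(u)(e_2^* \otimes e_5)=-e_5, \qquad \varphi_3(u')(e_2^* \otimes e_5)=0, \]
and $\varphi_4(u')(e_5)=e_5 \wedge e_4 \neq 0$. The case $i=1$ follows by transposition. For $i=2$, we have
\[ \varphi_2(u)(e_2^*)=(n-2)e_1^* \otimes e_1-\sum_{j \geq 3} e_j^* \otimes e_j, \qquad \varphi_2(u')(e_2^*)=e_2^* \otimes e_4. \]
The map $\varphi_3(u')$ sends the first element to $ne_4$, and $\varphi_3(u)$ sends the second to $-e_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-cla}]
Let $M$ be a module of dimension less than $\binom{n}{3}$. Let $J$ be the ideal of $\C[\Out F_n]$ generated by the elements $h-1$ with $h \in \IO_n$. By Proposition \ref{P-sim3}, $J$ acts nilpotently on $M$.

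Consider the $\GL(n,\Z)$-module $N:=\bigoplus_k J^kM/J^{k+1}M$. For $h \in \IO_n$, the element $h-1$ induces an operator of degree one on $N$, which depends additively and equivariantly on $h$. It is therefore $\varphi(f(h))$ for an equivariant map $\varphi : V^0 \to \mathrm{End}(N)$.

Since $K_{12}$ and $K_{34}$ commute, so do $\varphi(u)$ and $\varphi(u')$. In the notation of (\ref{eq-seq}), this says that
\[ \bigl(\varphi_{i+1}(u')\varphi_i(u)-\varphi_{i+1}(u)\varphi_i(u')\bigr) \otimes t_{i+1}t_i=0. \]
By Lemma \ref{L-comm}, $t_{i+1}t_i=0$ in both sequences. So the product of any two operators in the image of $\varphi$ vanishes. Hence $J^2M=J^3M$, and $J^2M=0$ by nilpotency.

We return to the operators $g^{\pm}$ on $M$ from Subsection \ref{Ss-eig}. Since $\Delta$ is central in $\GL(n,\Z)$, the operator $g^-$ comes from $J$. Thus $g^-h^-=0$ for all $g,h \in \Out F_n$, and
\[ (gh)^+=g^+h^+, \qquad (gh)^-=g^-h^++g^+h^-. \]
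On $\IO_n$ the map $h \mapsto h-1 \in \mathrm{End}(M)$ is additive. So $\Delta(h-1)\Delta=-(h-1)$, which means that $h^+=1$ and $h^-=h-1$. Consequently, $g \mapsto g^+$ defines a $\GL(n,\Z)$-module $M^+$ with the same underlying space as $M$.

The map $z(g):=g^-(g^+)^{-1}$ is a crossed homomorphism with values in the endomorphisms of $M^+$ which anticommute with $\Delta$, and $z(\Delta)=0$. Its restriction to $\IO_n$ is $\varphi' \circ f$ for an equivariant map $\varphi' : V^0 \to \mathrm{End}(M^+)$. By Lemma \ref{L-res}, we have $z=\varphi' \circ f$ on all of $\Out F_n$. In other words, $g$ acts on $M$ as
\[ \bigl(1+\varphi'(f(g))\bigr)\,g^+. \]

As before, Lemma \ref{L-comm} shows that the two sequences (\ref{eq-seq}) attached to $\varphi'$ are complexes. A complex of vector spaces is a direct sum of complexes of the form $\C$ and $\C \xrightarrow{1} \C$. Such a decomposition decomposes $M$. The summands of the first kind, and the isotypic components of $M^+$ which do not appear in the two sequences, give members of $\mathcal{S}$ and their twists. A summand of the second kind gives the module (\ref{eq-ext}) for $z=\varphi_i \circ f$, or its twist. By Subsection \ref{Ss-mod}, this module is $E^*$, $(E')^*$, $E'$ or $E$.
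\end{proof}

\end{document}
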